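# Multisymplectic forms that depend only on the field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cartan form of a second-order Lagrangian is covariant, but its differential is not determined by the Euler–Lagrange equations. We determine what it costs to remove this defect. For Lagrangians of every order we construct an explicit global Cartan form whose differential depends only on the field equations and on a projective structure on the base. In flat space it is the only linear, affinely covariant construction that is closed on null Lagrangians. We prove that the projective structure cannot be dispensed with, so the Krupka–Betounes form has no natural second-order analogue. When the field equations have order at most two, however, the differential is canonical and lives on $J^3Y$.

## 1. Introduction

Let $Y\to X$ be a fibred manifold with base dimension $n\ge1$ and fibre dimension $m\ge1$. A Lagrangian of order $r\ge1$ is a horizontal $n$-form $\lambda=L\omega$ on $J^rY$. Its Euler–Lagrange form is $E_\lambda=E_A\,\vartheta^A\wedge\omega$, and $\lambda$ is *null* if $E_\lambda=0$. Notation is fixed in Section 2.

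For $r=2$, the main theorem of Kouranbaeva and Shkoller [KS, Theorem 2.1] obtains the Cartan form
$$\Theta_\lambda=L\omega+(\partial^i_AL-D_j\partial^{ij}_AL)\,\vartheta^A\wedge\omega_i+\partial^{ij}_AL\;\vartheta^A_j\wedge\omega_i \tag{1}$$
on $J^3Y$ from the first variation of the action $\mathcal S$. With $\rho=\Theta_\lambda$, their formula for a projectable vector field $V$ is
$$d\mathcal S_u\cdot V=\int_U (ju)^*(jV\lrcorner\, d\rho)+\int_{\partial U}(ju)^*(jV\lrcorner\,\rho). \tag{2}$$

A *Lepage equivalent* of $\lambda$ is an $n$-form $\rho$ on a jet bundle such that its horizontal part is $\lambda$ and the 1-contact part of $d\rho$ is $E_\lambda$. By Cartan's formula, every Lepage equivalent satisfies (2), with the same interior term. So (2) alone does not single out $\Theta_\lambda$.

Moreover, the multisymplectic form $d\Theta_\lambda$ is not an invariant of the field equations. For $n=2$, the null Lagrangian $L=u_{11}u_{22}-u_{12}^2$ has $\Theta_\lambda=du_1\wedge du_2-\vartheta_1\wedge\vartheta_2$, which is not closed.

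An assignment $\lambda\mapsto\rho_\lambda$ has the *closure property* if $d\rho_\lambda=0$ for every null $\lambda$. For a linear assignment, this says that $d\rho_\lambda$ depends only on $E_\lambda$.

### Previous results

- For $r=1$, Krupka [Kr] and Betounes [Be] found a fully covariant Lepage equivalent with the closure property.
- The form (1) is fully covariant. Its analogue for $r\ge3$, $n\ge2$ is not [HK, Ko]. Thus $r=2$ is the borderline case.
- Saunders and Crampin [SC] obtained the closure property for homogeneous Lagrangians with $n=2$. Urban and Volná [UV] treated $n=r=2$ with a restricted 2-contact term and an order-reducibility hypothesis. Palese, Rossi and Zanello [PRZ] proposed a local second-order form and left its globality open.
- Voicu, Garoiu and Vasian [VGV] obtained the closure property locally in every order, by integration along the fibres. Their form is global for second-order Lagrangians with second-order equations on tensor bundles.
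- The best general result is due to Saunders [Sa]. He constructs a global Lepage equivalent with the closure property in every order. The construction is recursive, uses Anderson's homotopy operator [An], and requires a symmetric connection on $X$.
- Krupková and Smetanová [KSm] attached closed $(n+1)$-forms to quasilinear second-order Euler–Lagrange equations. Barnich and Brandt [BB] constructed a presymplectic current from the field equations in coordinates.

These results leave open whether the connection is needed when $r=2$, how much of it is needed in general, and whether the construction is unique.

### New results

Two torsion-free connections are *projectively equivalent* if they have the same unparametrized geodesics. Equivalently, their difference is $(h,k)\mapsto a(h)k+a(k)h$ for a 1-form $a$.

**Theorem A (construction).** Let $\nabla$ be a torsion-free connection on $X$. Formula (8) below assigns to each Lagrangian $\lambda$ a global Lepage equivalent $\rho^\nabla_\lambda$, by a linear differential operator. Put $\Omega^\nabla_\lambda=d\rho^\nabla_\lambda$.

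1. Formula (11) expresses $\Omega^\nabla_\lambda$ in terms of $E_\lambda$. It vanishes exactly when $\lambda$ is null.
2. The form $\rho^\nabla_\lambda$ depends on $\nabla$ only through its projective class. It is covariant under all fibred local diffeomorphisms whose base maps preserve that class.
3. For $r=2$, the difference $\rho^\nabla_\lambda-\Theta_\lambda$ is at least 2-contact. For $r=1$, $\rho^\nabla_\lambda$ is the Krupka–Betounes form.
4. The form $\rho^\nabla_\lambda$ lives on $J^{r+n(r-1)}Y$. For $r=2$ it lives on $J^{2+\min(m,n)}Y$, hence on $J^3Y$ for a scalar field.

For the next statements, let $Y=\mathbb R^n\times\mathbb R^m$. A *rule of order $r$* assigns to every Lagrangian $\lambda=L\omega$ on $J^rY$ an $n$-form $R(\lambda)$ on a fixed $J^NY$, $N\ge r$, with horizontal part $\lambda$. We require $R$ to be a differential operator, possibly nonlinear. That is, $R(\lambda)_z$ is a smooth function of $z$ and of a fixed finite jet of $L$ at the projection of $z$.

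A rule is *covariant* under a bundle automorphism $g$ if $R(g^*\lambda)=g^*R(\lambda)$. Let $\mathcal G$ be the group of automorphisms
$$(x,u)\mapsto(Mx+b,\;cu+f(x)),\qquad \det M>0,\quad c>0,\quad f\text{ smooth}.$$
Write $\rho^{\rm flat}$ for the rule given by the standard connection. Its closed form is (12).

**Theorem B (uniqueness and optimal order).** For all $n,m,r$, the rule $\rho^{\rm flat}$ is the only linear $\mathcal G$-covariant rule of order $r$ with the closure property. Every $\mathcal G$-covariant rule with the closure property, linear or not, has
$$N\ge r+\min(m,n)(r-1).$$
Thus the orders in Theorem A(4) are optimal when $r=2$ or $m\ge n$.

**Theorem C (the projective structure is necessary).** Let $n\ge2$.

1. On any fibred manifold, two torsion-free connections give the same $\Omega^\nabla_\lambda$ for all second-order $\lambda$ if and only if they are projectively equivalent.
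2. If $r\ge2$, no rule of order $r$ with the closure property, linear or not, is covariant under all bundle automorphisms.

For $n=1$ all connections are projectively equivalent. Theorems A and C therefore show that *a fully covariant rule with the closure property exists if and only if $n=1$ or $r=1$.*

**Theorem D (second-order field equations).** Let $Y\to X$ be any fibred manifold. Suppose $\lambda$ has any order and the $E_A$ are functions on $J^2Y$, not necessarily quasilinear. Then $\Omega^\nabla_\lambda$ is independent of $\nabla$ and lives on $J^3Y$. It is determined by $E_\lambda$ alone, and every fibred symmetry of $E_\lambda$ preserves it.

The construction pairs the higher variations of $\lambda$ with integrals of test forms over geodesic simplices. Such integrals are a classical way to turn forms into cochains [Du, CM]. A related idea defines currents in many-body physics [IK, KSo]. The uniqueness proof uses classical invariant theory, as is usual for natural operators [KMS], together with the Fischer inner product.

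## 2. Conventions

In a fibred chart $(x^i,u^A)$, the letters $J,K$ denote ordered lists of base indices. Repeated indices and lists are summed. Put
$$\vartheta^A_J=du^A_J-u^A_{Ji}dx^i,\qquad \omega=dx^1\wedge\dots\wedge dx^n,\qquad \omega_{i_1\dots i_p}=\partial_{i_p}\lrcorner\cdots\partial_{i_1}\lrcorner\,\omega .$$
Then $\phi\wedge\omega_{i_1\dots i_p}=\phi_{i_1\dots i_p}\omega$ for a $p$-form $\phi$ on $X$.

We write $d=d_H+d_V$ and suppress pullbacks between jet bundles. The derivatives $\partial^J_A$ are symmetric in $J$ and normalized by $d_VL=\partial^J_AL\,\vartheta^A_J$. Total derivatives act on forms as derivations, with $D_i\vartheta^A_J=\vartheta^A_{Ji}$ and $D_i\,dx^j=0$.

A *variation* of a local section $u$ is a vertical vector field along $u$. For a $p$-contact form $\alpha$, put
$$\alpha(v_1,\dots,v_p)=(ju)^*(jv_p\lrcorner\cdots jv_1\lrcorner\,\alpha).$$
These forms on $X$, for all $u$ and $v_a$, determine $\alpha$.

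In a chart, regard variations as fixed functions of $x$, and let $\delta_v$ denote the derivative along $u+\varepsilon v$ at $\varepsilon=0$. Then
$$\begin{aligned}(d_H\alpha)(v_1,\dots,v_p)&=(-1)^p\,d\big[\alpha(v_1,\dots,v_p)\big],\\ (d_V\alpha)(v_1,\dots,v_{p+1})&=\sum_a(-1)^{a-1}\delta_{v_a}\big[\alpha(v_1,\dots,\widehat{v_a},\dots,v_{p+1})\big].\end{aligned}\tag{3}$$

Functions $F(x_0,\dots,x_p)$ are always smooth germs along the diagonal of $X^{p+1}$. In a chart we put $h_a=x_a-x_0$. The coboundary
$$(\mathsf bF)(x_0,\dots,x_{p+1})=\sum_{a=0}^{p+1}(-1)^aF(x_0,\dots,\widehat{x_a},\dots,x_{p+1})$$
commutes with the projection $\operatorname{Alt}$ onto alternating functions.

We use the following *product principle*. Two linear differential operators in $F$, restricted to the diagonal, are equal if they agree on all products $f_0(x_0)\cdots f_p(x_p)$. This holds because products span all finite jets.

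## 3. Geodesic simplices

For nearby $x,y$, let $t\mapsto\gamma(x,y,t)$, $t\in[0,1]$, be the short $\nabla$-geodesic from $x$ to $y$. In a chart with Christoffel symbols $\Gamma$, the geodesic equation gives
$$\gamma(x,x+h,t)=x+th+\tfrac12t(1-t)\Gamma_x(h,h)+O(|h|^3). \tag{4}$$
Define maps $\sigma_p(x_0,\dots,x_p):[0,1]^p\to X$ by $\sigma_0(x_0)=x_0$ and
$$\sigma_p(x_0,\dots,x_p)(t_1,\dots,t_p)=\gamma\big(x_0,\ \sigma_{p-1}(x_1,\dots,x_p)(t_2,\dots,t_p),\ t_1\big).$$
For a $p$-form $\phi$ on $X$, put
$$\mathcal I\phi=\operatorname{Alt}\int_{[0,1]^p}\sigma_p^*\phi .$$
This function of $x_0,\dots,x_p$ vanishes whenever two arguments coincide. For the flat connection it is the integral of $\phi$ over the oriented affine simplex with these vertices.

**Lemma 1.**

(a) $\mathcal I\,d=\mathsf b\,\mathcal I$.

(b) The Taylor expansion of $\mathcal I\phi$ in $h_1,\dots,h_p$ begins with $\frac1{p!}\phi_{x_0}(h_1,\dots,h_p)$. Its term of degree $p+k$ is a linear differential operator of order at most $k$ in $\phi$.

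(c) $\mathcal I$ depends only on the projective class of $\nabla$.

*Proof.* (a) Apply Stokes' theorem to $\sigma_p$. The face $t_a=1$ is $\sigma_{p-1}$ with $x_{a-1}$ omitted, and has sign $(-1)^{a-1}$. The face $t_p=0$ is $\sigma_{p-1}$ with $x_p$ omitted, and has sign $(-1)^p$. For $a<p$, the face $t_a=0$ is independent of $t_p$ and contributes nothing. Now apply $\operatorname{Alt}$.

(b) By (4), for any ordering of the vertices, $\sigma_p$ agrees with its flat counterpart to first order in $h$. In particular $\sigma_p-x_0$ and each $\partial_{t_a}\sigma_p$ are $O(|h|)$. Both claims follow by expanding $\phi_{\sigma_p}(\partial_{t_1}\sigma_p,\dots,\partial_{t_p}\sigma_p)$.

(c) Suppose $\nabla'-\nabla$ is given by the 1-form $a$. The $\nabla'$-geodesic from $x$ to $y$ is $\gamma(x,y,\tau(t))$, where the inverse function $t(\tau)$ solves
$$t''=2a(\dot\gamma)\,t',\qquad t(0)=0,\quad t(1)=1.$$
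The solution is smooth in $(x,y,\tau)$ and has $t'>0$. By induction on $p$, we get $\sigma_p'=\sigma_p\circ\Psi$, where the $j$-th component of $\Psi$ depends only on $t_j,\dots,t_p$ and is an increasing diffeomorphism of $[0,1]$ in $t_j$. So $\Psi$ is an orientation-preserving diffeomorphism of the cube, and the integrals agree. ∎

**Lemma 2.** Let $\nabla^0,\nabla^1$ be torsion-free connections, with operators $\mathcal I^0,\mathcal I^1$ and difference tensor $C=\nabla^1-\nabla^0$. There is an operator $H$ sending each $(p+1)$-form to an alternating function of $x_0,\dots,x_p$ that is $O(|h|^{p+2})$, such that
$$\mathcal I^1-\mathcal I^0=H\,d+\mathsf b\,H. \tag{5}$$
Here $H$ is zero on functions and 1-forms. For a 1-form $\psi$,
$$(\mathcal I^1\psi-\mathcal I^0\psi)(x,x+h)=\tfrac1{12}\,d\psi_x\big(C(h,h),h\big)+O(|h|^4). \tag{6}$$

*Proof.* Let $\Sigma_p(s,t)$ be $\sigma_p(t)$ computed with $\nabla^0+sC$, and put
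$$H\chi=\operatorname{Alt}\int_{[0,1]^{p+1}}\Sigma_p^*\chi.$$
Stokes' theorem gives (5), with the faces treated as in Lemma 1(a). By (4), $\partial_s\Sigma_p=O(|h|^2)$ and $\partial_{t_a}\Sigma_p=O(|h|)$. This gives the order of vanishing.

For $p=1$ the integral is already alternating. We have $\partial_s\Sigma_1=\frac12t(1-t)C(h,h)+O(|h|^3)$ and $\partial_t\Sigma_1=h+O(|h|^2)$. Integration gives (6). ∎

## 4. Proof of Theorem A

### 4.1 Pairing a Lagrangian with a cochain

In a fibred chart, for a section $u$ and variations $v_1,\dots,v_p$, define an $n$-form on the base by
$$\lambda\{F;v_1,\dots,v_p\}=\big(\partial^{J_1}_{A_1}\cdots\partial^{J_p}_{A_p}L\big)(j^r_xu)\;\partial_{x_1}^{J_1}\cdots\partial_{x_p}^{J_p}\Big[F\prod_{a=1}^pv_a^{A_a}(x_a)\Big]_{x_0=\dots=x_p=x}\,\omega .$$
On products,
$$\lambda\{f_0\otimes\dots\otimes f_p;v_1,\dots,v_p\}=f_0\,\delta_{f_1v_1}\cdots\delta_{f_pv_p}\big[(j^ru)^*\lambda\big]. \tag{7}$$

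**Lemma 3.** If $F$ is alternating, then $\lambda\{F;v_1,\dots,v_p\}$ is alternating in the $v_a$ and independent of the chart.

*Proof.* The pairing is unchanged when $x_1,\dots,x_p$ and $v_1,\dots,v_p$ are permuted together. This gives the first claim. Independence of the base coordinates follows from (7) and the product principle.

Now let $\tilde u=\Phi(x,u)$ be a change of fibre coordinates. Modulo the $\varepsilon_a^2$,
$$\Phi\Big(x,\,u+\sum_a\varepsilon_af_av_a\Big)=\tilde u+\sum_{\emptyset\ne B\subset\{1,\dots,p\}}\Big(\prod_{a\in B}\varepsilon_af_a\Big)w_B .$$
Here $w_B$ does not involve the $f_a$, and $w_{\{a\}}$ is $v_a$ in the new coordinates. Substitute this into the Lagrangian and take the coefficient of $\varepsilon_1\cdots\varepsilon_p$. By (7) and the product principle,
$$\lambda\{F;v_1,\dots,v_p\}_{\rm old}=\sum_{\{B_1,\dots,B_k\}}\lambda\{F_{B_1\dots B_k};w_{B_1},\dots,w_{B_k}\}_{\rm new}.$$
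The sum runs over partitions of $\{1,\dots,p\}$, and $F_{B_1\dots B_k}$ is obtained from $F$ by identifying the arguments within each block. Since $F$ is alternating, only the partition into singletons contributes. ∎

### 4.2 Definition, jet order and covariance

For $0\le p\le n$, define a $p$-contact $n$-form $\theta_p$ by requiring
$$\boxed{\ \int\phi\wedge\theta_p(v_1,\dots,v_p)=\int\lambda\{\mathcal I\phi;v_1,\dots,v_p\},\qquad \rho^\nabla_\lambda=\sum_{p=0}^n\theta_p\ } \tag{8}$$
for all local sections, all variations, and all $p$-forms $\phi$ compactly supported in a chart. Both integrals use the same local orientation. Clearly $\theta_0=\lambda$.

To see that $\theta_p$ exists, expand the right-hand integrand by Leibniz' rule. It is the value on $v_1,\dots,v_p$ of a sum of forms
$$c(\phi)\,\vartheta^{A_1}_{J_1}\wedge\dots\wedge\vartheta^{A_p}_{J_p}\wedge\omega .$$
We have $|J_a|\le r-1$, because $\mathcal I\phi$ vanishes at $x_a=x_0$ and so must receive at least one $x_a$-derivative. In total it receives at most $\sum_a(r-|J_a|)$ derivatives. By Lemma 1(b), $c$ is a differential operator in $\phi$, with coefficients on $J^rY$, of order at most
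$$k=\sum_a(r-1-|J_a|).$$
Integrating by parts at most $k$ times gives a term of $\theta_p$ on $J^{r+k}Y$. It depends on $L$ through a linear differential operator.

Always $k\le n(r-1)$. For $r=2$, the number $k$ counts the undifferentiated factors $\vartheta^A$ in the wedge product, so $k\le\min(m,n)$ in every nonzero term. This proves A(4).

Equation (8) determines $\theta_p$ uniquely. By Lemma 3, the local forms therefore agree on overlaps. For the same reason, if a fibred local diffeomorphism $g$ covers $\bar g$, then
$$g^*\rho^\nabla_\lambda=\rho^{\bar g^*\nabla}_{g^*\lambda}. \tag{9}$$
Together with Lemma 1(c), this proves A(2).

### 4.3 The differential

Work in a chart. Let $G(x_0,\dots,x_q)$ be a germ whose support meets the diagonal in a compact set. Write $1\otimes G$ for $G$ with an additional first argument on which it does not depend. We claim that
$$S(G;v_0,\dots,v_q):=\int\lambda\{1\otimes G;v_0,\dots,v_q\}=\int\big(v_0^AE_A\,\omega\big)\{G;v_1,\dots,v_q\}. \tag{10}$$
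On the right, $v_0^A(x)E_A\,\omega$ is regarded as a Lagrangian.

Indeed, integration by parts gives $\delta_w[(ju)^*\lambda]=w^AE_A\omega+d\beta(u,w)$, where $\beta$ is a differential operator linear in $w$. Put $w=f_0v_0$ and apply $\delta_{f_1v_1}\cdots\delta_{f_qv_q}$. For $G=f_0\otimes\dots\otimes f_q$, the two integrands in (10) then differ by $d(\mathcal BG)$, where $\mathcal B$ is a fixed linear differential operator restricted to the diagonal. The product principle extends this identity to all $G$, and Stokes' theorem gives (10).

Let $\Omega_q=d_V\theta_q+d_H\theta_{q+1}$ be the $(q+1)$-contact part of $\Omega^\nabla_\lambda$, for $0\le q\le n$, with $\theta_{n+1}=0$. We show that for every test $q$-form $\psi$,
$$\boxed{\ \int\psi\wedge\Omega_q(v_0,\dots,v_q)=S(\mathcal I\psi;v_0,\dots,v_q)=\int\big(v_0^AE_A\,\omega\big)\{\mathcal I\psi;v_1,\dots,v_q\}.\ } \tag{11}$$

Put $p=q+1$ and relabel the variations as $v_1,\dots,v_p$. By (3), integration by parts, (8) and Lemma 1(a),
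$$\int\psi\wedge(d_H\theta_p)(v_1,\dots,v_p)=\int d\psi\wedge\theta_p(v_1,\dots,v_p)=\int\lambda\{\mathsf b\mathcal I\psi;v_1,\dots,v_p\}.$$
This also holds for $p=n+1$, when $d\psi=0$. By (3) and (8),
$$\int\psi\wedge(d_V\theta_{p-1})(v_1,\dots,v_p)=\sum_{a=1}^p(-1)^{a-1}\int\lambda\{\mathcal I\psi(x_0,\dots,\widehat{x_a},\dots,x_p);v_1,\dots,v_p\}.$$
When we add these, every term of $\mathsf b\mathcal I\psi$ cancels except $1\otimes\mathcal I\psi$. This proves (11).

The case $q=0$ gives $\Omega_0=E_\lambda$, so $\rho^\nabla_\lambda$ is a Lepage equivalent. Statement A(1) follows from (11).

### 4.4 The flat formula

For the flat connection, expand $\phi$ in a Taylor series at $x_0$. Dirichlet's integral over the standard $p$-simplex is $\int\prod t_a^{k_a}\,dt=\prod k_a!\,/\,(p+\sum k_a)!$. It gives the Taylor series
$$\mathcal I\phi\sim\sum\frac1{(p+k)!}\,\partial_{K_1}\cdots\partial_{K_p}\phi_{i_1\dots i_p}(x_0)\prod_ah_a^{i_a}h_a^{K_a},\qquad k=\sum_a|K_a|.$$
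There are $(|J|+|K|+1)!/|J|!$ ways to let $|J|+|K|+1$ derivatives remove the $|K|+1$ factors of $h^ih^K$. Substituting in (8) and integrating by parts, we obtain
$$\begin{aligned}\theta_p=\frac1{p!}\sum&\frac{(-1)^k}{(p+k)!}\prod_{a=1}^p\frac{(|J_a|+|K_a|+1)!}{|J_a|!}\\ &\times D_{K_1}\cdots D_{K_p}\Big(\partial^{i_1J_1K_1}_{A_1}\cdots\partial^{i_pJ_pK_p}_{A_p}L\;\vartheta^{A_1}_{J_1}\wedge\dots\wedge\vartheta^{A_p}_{J_p}\Big)\wedge\omega_{i_1\dots i_p}.\end{aligned}\tag{12}$$

If $r=1$, only the leading term of $\mathcal I\phi$ enters (8), and it is independent of $\nabla$. Formula (12) becomes
$$\theta_p=\frac1{(p!)^2}\,\partial^{i_1}_{A_1}\cdots\partial^{i_p}_{A_p}L\;\vartheta^{A_1}\wedge\dots\wedge\vartheta^{A_p}\wedge\omega_{i_1\dots i_p}.$$
The sum of these terms is the Krupka–Betounes form.

If $r=2$, then $\theta_1$ involves only the 2-jet of $\mathcal I\phi$ in $h$, which is independent of $\nabla$ by (6). So (12) gives
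$$\theta_1=\big(\partial^i_AL\,\vartheta^A+2\partial^{ij}_AL\,\vartheta^A_j-D_j(\partial^{ij}_AL\,\vartheta^A)\big)\wedge\omega_i=\Theta_\lambda-\lambda .$$
This proves A(3) and completes the proof of Theorem A. ∎

The multisymplectic form formula of [KS] also carries over. From $d\Omega^\nabla_\lambda=0$ and (3),
$$d\big[\Omega_1(v,w)\big]=\big(v^A\delta_wE_A-w^A\delta_vE_A\big)\,\omega. \tag{13}$$
Hence $\int_{\partial U}\Omega_1(v,w)=0$ when $v,w$ solve the linearized equations along a solution. The current $\Omega_1$ is now the same for all Lagrangians with the same $E_\lambda$.

## 5. Proof of Theorem B

By Theorem A, $\rho^{\rm flat}$ is a linear $\mathcal G$-covariant rule with the closure property. Let $R$ be another, and let $T_p\lambda$ be the $p$-contact part of $R(\lambda)-\rho^{\rm flat}_\lambda$. Each $T_p$ is a linear $\mathcal G$-covariant differential operator, and $T_0=0$.

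Assume $T_{p-1}=0$, where $1\le p\le n$. The closure property gives
$$d_HT_p\lambda=0\qquad\text{for every null }\lambda. \tag{14}$$
We show that $T_p=0$.

**Step 1: reduction to symbols.** By covariance under $u\mapsto u+f(x)$, it suffices to show that $(T_p\lambda)(v_1,\dots,v_p)=0$ along the zero section.

At a point $x$, this expression depends only on finite Taylor polynomials of $L$ at $(x,0)$ and of the $v_a$ at $x$. If $L$ is homogeneous of degree $j$ in the variables $u^A_J$, covariance under $u\mapsto cu$ shows that $c^j-c^p$ annihilates the expression. So only $j=p$ contributes. Real exponentials span all finite jets, so we may take
$$L=e^{\xi_0\cdot x}Q(u^A_J),\qquad v_a=e^{\xi_a\cdot x}\,\partial/\partial u^{A_a},$$
where $Q$ is a homogeneous polynomial of degree $p$ with constant coefficients. Fix $A_1,\dots,A_p$.

Encode $Q$ by its symbol $\ell$, the family of polynomials in covectors $\eta_1,\dots,\eta_p$ given by
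$$\ell_{B_1\dots B_p}(\eta_1,\dots,\eta_p)=\big(\partial^{J_1}_{B_1}\cdots\partial^{J_p}_{B_p}Q\big)\,(\eta_1)_{J_1}\cdots(\eta_p)_{J_p}.$$
Here $\eta_J$ is the product of the components of $\eta$ listed in $J$. The symbols form a finite-dimensional space $\mathcal Q$. It consists of all families that have degree at most $r$ in each $\eta_a$ and are symmetric under permutations of the pairs $(B_a,\eta_a)$.

By covariance under translations of $x$,
$$(T_p\lambda)(v_1,\dots,v_p)=e^{\kappa\cdot x}\,t^{i_1\dots i_p}(\xi_0,\dots,\xi_p;\ell)\,\omega_{i_1\dots i_p},\qquad \kappa=\xi_0+\dots+\xi_p .$$
The tensor $t$ is alternating, polynomial in the $\xi_a$, and linear in $\ell$. It is equivariant under $GL^+_n(\mathbb R)$, since the determinant factors from $\omega$ and $\omega_{i_1\dots i_p}$ cancel. By Zariski density it is equivariant under $GL_n(\mathbb R)$.

**Step 2: invariant theory.** The first fundamental theorem for $GL_n$ says that every invariant multilinear function of tensors is a linear combination of complete contractions [KMS, §24]. So $t$ is a linear combination of terms formed as follows. Take one coefficient tensor $\partial^{J_1}_{B_1}\cdots\partial^{J_p}_{B_p}Q$, contract all but $p$ of its upper indices with covectors $\xi_a$, and alternate the remaining indices.

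Each of the $p$ groups $J_a$ is symmetric, so a nonzero term takes exactly one alternated index from each group. Up to a nonzero constant, the tensor alternated in this way is a Taylor coefficient of
$$\mathcal D^{i_1\dots i_p}\ell,\qquad \mathcal D^{i_1\dots i_p}=\det\big(\partial/\partial\eta_{a,i_b}\big)_{a,b=1}^p .$$
This proves:

(α) If $\mathcal D^{i_1\dots i_p}\ell=0$ for all $i_1,\dots,i_p$, then $t=0$.

The same argument shows that an equivariant expression with $p+1$ alternating upper indices is zero, because two of these indices must come from the same group. In particular:

(β) The alternation of $\partial t^{i_1\dots i_p}/\partial\xi_{1,i_0}$ over $i_0,\dots,i_p$ is zero.

**Step 3: $t$ vanishes on null symbols.** Fix $\xi_0$, and suppose that $\ell$ vanishes wherever $\xi_0+\eta_1+\dots+\eta_p=0$.

The expression $E_B$ is $e^{\xi_0\cdot x}$ times a homogeneous polynomial of degree $p-1$ whose symbol is
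$$\ell_{BB_2\dots B_p}(-\xi_0-\eta_2-\dots-\eta_p,\ \eta_2,\dots,\eta_p).$$
Hence $\lambda$ is null, and (14) gives $\kappa_i\,t^{i\,i_2\dots i_p}=0$.

Fix $\xi_2,\dots,\xi_p$ as well, and use $\kappa$ in place of $\xi_1$ as the variable. Consider the polynomial differential form
$$\tau=t^{i_1\dots i_p}\,d\kappa_{i_1}\wedge\dots\wedge d\kappa_{i_p}.$$
It is closed by (β), and its contraction with the Euler field $\kappa_i\,\partial/\partial\kappa_i$ is zero. So its Lie derivative along that field is zero. This Lie derivative multiplies the part of $\tau$ with coefficients of degree $j$ by $j+p>0$. Hence $t=0$.

**Step 4: these two kinds of symbols span $\mathcal Q$.** Keep $\xi_0$ fixed and put $\zeta_a=\eta_a+\xi_0/p$. This shift preserves the conditions defining $\mathcal Q$. Put
$$Z_{i_1\dots i_p}=\det(\zeta_{a,i_b})_{a,b=1}^p,\qquad \Pi=\sum_{i_1<\dots<i_p}Z_{i_1\dots i_p}\,\mathcal D^{i_1\dots i_p}.$$
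The operator $\Pi$ preserves the degree in each $\zeta_a$ and commutes with permutations of the $\zeta_a$. So it acts on $\mathcal Q$.

Use the Fischer inner product, in which the monomials $\zeta^\nu$ are orthogonal with squared norm $\nu!$, summed over $B_1,\dots,B_p$. Multiplication by a variable is adjoint to differentiation in that variable. Therefore
$$\langle\Pi\ell,\ell'\rangle=\sum_{i_1<\dots<i_p}\langle\mathcal D^{i_1\dots i_p}\ell,\ \mathcal D^{i_1\dots i_p}\ell'\rangle .$$
It follows that $\mathcal Q=\ker\Pi\oplus\operatorname{im}\Pi$, and that every $\mathcal D^{i_1\dots i_p}$ annihilates $\ker\Pi$.

On $\ker\Pi$ we have $t=0$ by (α). Every element of $\operatorname{im}\Pi$ vanishes where $\sum_a\zeta_a=0$, because the minors $Z_{i_1\dots i_p}$ do. So $t=0$ on $\operatorname{im}\Pi$ by Step 3. Thus $T_p=0$, and induction gives $R=\rho^{\rm flat}$.

**Nonlinear rules.** For any rule $R$, put
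$$R'(\lambda)=\frac d{d\varepsilon}\Big|_{\varepsilon=0}R(\varepsilon\lambda). \tag{15}$$
By the chain rule, $R'$ is a linear rule with values on the same $J^NY$. It inherits every covariance of $R$. It also inherits the closure property, since multiples of null Lagrangians are null. So it suffices to prove the bound on $N$ for $\rho^{\rm flat}$.

**The bound on $N$.** Let $p=\min(m,n)$ and
$$L=\exp\big(u^1_{1\dots1}+\dots+u^p_{p\dots p}\big),$$
with $r$ lower indices in each term. In (12), every $i_a$ in a nonzero term lies in $\{1,\dots,p\}$. So all components of contact degree greater than $p$ vanish. Contracting $\rho^{\rm flat}_\lambda$ with $\partial/\partial u^1,\dots,\partial/\partial u^p$ therefore gives
$$(-1)^{p(r-1)}\frac{(r!)^p}{(pr)!}\,\big(D_1^{r-1}\cdots D_p^{r-1}L\big)\,\omega_{1\dots p}.$$
This form has order exactly $r+p(r-1)$. The contraction of a form on $J^NY$ with these vector fields is again a form on $J^NY$. Hence $N\ge r+p(r-1)$. ∎

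## 6. Proof of Theorem C

(1) Sufficiency is Theorem A(2). Conversely, suppose $\nabla^0$ and $\nabla^1$ give the same $\Omega_\lambda$ for every second-order $\lambda$. The construction is local, so by using cutoffs this also holds for locally defined Lagrangians.

In any fibred chart take $L=\frac12(u^1_{11})^2$, so that $E_1=u^1_{1111}$. Let $e=\partial/\partial x^1$, let $\psi$ be a test 1-form, and put $G=\mathcal I^1\psi-\mathcal I^0\psi$. By (6),
$$G(x,x+te)=g_3(x)t^3+g_4(x)t^4+O(t^5),\qquad g_3=\tfrac1{12}\,d\psi\big(C(e,e),e\big).$$
Apply (11) with $q=1$ and $v_a=f_a\,\partial/\partial u^1$. This gives
$$0=\int f_0(x)\,\partial_t^4\big[G(x,x+te)f_1(x+te)\big]_{t=0}\,\omega=24\int f_0\,(g_3\,\partial_1f_1+g_4f_1)\,\omega$$
for all functions $f_0,f_1$. Taking $f_1=1$ gives $g_4=0$. Taking $f_1=x^1$ then gives $g_3=0$.

The value of $d\psi$ at a point is arbitrary, so $C(e,e)\wedge e=0$. Any nonzero tangent vector equals $e$ in some chart. Hence
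$$C^i(h,h)\,h^j=C^j(h,h)\,h^i\qquad\text{for all }h.$$
Since $n\ge2$, the polynomial $C^i(h,h)$ is divisible by $h^i$, and the quotient is a linear form $2a(h)$ independent of $i$. As $C$ is symmetric, $C(h,k)=a(h)k+a(k)h$. So the connections are projectively equivalent.

(2) Suppose such a rule $R$ exists. Its linearization (15) equals $\rho^{\rm flat}$ by Theorem B. So $\rho^{\rm flat}$ is covariant under the automorphism that fixes $u$ and covers
$$\bar g(x)=\big(x^1,\ x^2+(x^1)^2,\ x^3,\dots,x^n\big).$$
By (9), the flat connection and its pullback by $\bar g$ give the same form for every Lagrangian on $J^rY$, and hence for every second-order Lagrangian. By part (1), $\bar g$ maps lines to lines. But it maps the $x^1$-axis to a parabola, a contradiction. ∎

## 7. Proof of Theorem D

Work in a chart. Let $\mathfrak J_q$ be the ideal of germs in $x_0,\dots,x_q$ generated by the functions $c(x_a-x_b)$, where $c$ is a homogeneous cubic polynomial and $0\le a<b\le q$. It is stable under permutations of the arguments.

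**Lemma 4.** If the $E_A$ have order at most two, then $S(G;v_0,\dots,v_q)=0$ for every compactly supported $G\in\mathfrak J_q$.

*Proof.* After multiplying by a cutoff in $x_0$, we may assume $G=c(x_a-x_b)G'$ with $G'$ compactly supported. The first expression in (10) shows that $S$ is unchanged when $x_0,\dots,x_q$ and $v_0,\dots,v_q$ are permuted together. So we may assume that the cubic factor is $c(x_1-x_0)$. The second expression in (10) differentiates at most twice in $x_1$ and never in $x_0$, and then restricts to the diagonal. It therefore vanishes. ∎

**Lemma 5.** Suppose that $G(x_0,\dots,x_q)$ is alternating in $x_1,\dots,x_q$, vanishes whenever some $h_a=0$, and is $O(|h|^{q+2})$. Then $G\in\mathfrak J_q$.

*Proof.* Apply Taylor's theorem to second order in each $h_a$ in turn. It gives $G\equiv P$ modulo $\mathfrak J_q$, where $P$ is an alternating polynomial in $h_1,\dots,h_q$ with coefficients depending on $x_0$.

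Each monomial of $P$ has degree 1 or 2 in every $h_a$, and total degree at least $q+2$. So it has degree 2 in at least two of the vectors, say $h_1$ and $h_2$.

For linear forms $\alpha,\beta$, write $\alpha_i=\alpha(h_i)$ and $\beta_i=\beta(h_i)$. The polynomial
$$(\alpha_1-\alpha_2)^2(\beta_1-\beta_2)(\beta_1+\beta_2)$$
lies in $\mathfrak J_q$, because $h_1-h_2=x_1-x_2$. Expand it and discard the terms of degree at least 3 in $h_1$ or in $h_2$, which also lie in $\mathfrak J_q$. We obtain
$$\alpha_2^2\beta_1^2-\alpha_1^2\beta_2^2\in\mathfrak J_q.$$

Squares span the quadratic forms. So each monomial of $P$ is fixed, modulo $\mathfrak J_q$, by a transposition. Its alternation over $h_1,\dots,h_q$ therefore lies in $\mathfrak J_q$. Since $P$ equals its own alternation, $P\in\mathfrak J_q$. ∎

Let $\psi$ be a test $q$-form and take two connections. By Lemmas 2 and 5, $Hd\psi\in\mathfrak J_q$, and $H\psi\in\mathfrak J_{q-1}$ if $q\ge1$. Since $\mathsf b\,\mathfrak J_{q-1}\subset\mathfrak J_q$, equation (5) gives
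$$\mathcal I^1\psi-\mathcal I^0\psi\in\mathfrak J_q .$$
By (11) and Lemma 4, every $\Omega_q$ is independent of the connection. Invariance under the fibred symmetries of $E_\lambda$ now follows from (9) and Theorem A(1).

For the jet order, let $P$ be the Taylor polynomial of $\mathcal I\psi$ in $h$ of total degree $q+1$. Lemma 5 applies to $\mathcal I\psi-P$, so we may replace $\mathcal I\psi$ by $P$ in (11).

By Lemma 1(b), $P$ involves only $j^1\psi$. It also vanishes whenever some $h_a=0$. So the last integrand in (11) involves only $j^1\psi$, $j^2u$ and the $j^1v_a$. One integration by parts expresses $\Omega_q$ through functions on $J^3Y$ and forms $\vartheta^A_J$ with $|J|\le2$. Hence $\Omega_q$ lives on $J^3Y$. ∎

## 8. Two examples

**The Camassa–Holm equation.** For the Lagrangian $\frac12(\eta_x\eta_t^2+\eta_{xt}^2/\eta_x)\,dx\wedge dt$ of [KS], formula (12) gives
$$\rho^{\rm flat}_\lambda=\Theta_\lambda-\frac{\eta_{xt}}{3\eta_x^2}\,\vartheta\wedge\vartheta_x-\frac{\eta_{xx}}{6\eta_x^2}\,\vartheta\wedge\vartheta_t-\frac1{6\eta_x}\,\vartheta_x\wedge\vartheta_t .$$
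Here $\Theta_\lambda$ is (1), with the symmetric convention $\partial^{xt}=\partial^{tx}=\frac12\,\partial/\partial\eta_{xt}$.

**The biharmonic equation.** Theorem C(2) concerns rules that are differential operators. For $n=4$ the obstruction is visible in a single equation, with no assumption on how the multisymplectic form is chosen.

Let $m=1$ and $L=\frac12(\Delta u)^2$ on $\mathbb R^4$. It is classical that $E_\lambda=\Delta^2u\;\vartheta\wedge\omega$ is invariant under the conformal Killing fields, acting on $x$ alone. We claim that *no closed 5-form on any $J^NY$ with 1-contact part $E_\lambda$ is invariant under all these fields.*

Suppose $\Omega$ is such a form, with 2-contact part $\Omega_1$. Put $W(w)=\Omega_1(1,w)$ along $u=0$. Then $W$ is a linear differential operator from functions to 3-forms that commutes with conformal Lie derivatives.

Invariance under translations, dilations and rotations forces $W=c\,{*d\Delta}$. Identity (13) uses only closedness, and gives $dW(w)=\Delta^2w\,\omega$. So $c\ne0$, and $\ker d\Delta$ must be conformally invariant.

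However, $|x|^2\in\ker d\Delta$. The conformal Killing field $2x^1x^i\partial_i-|x|^2\partial_1$ sends this function to $2x^1|x|^2$, and
$$d\Delta\big(2x^1|x|^2\big)=24\,dx^1\ne0.$$
This contradiction proves the claim. In particular, the order hypothesis in Theorem D cannot be dropped, whatever construction is used.

## References

- [An] I. M. Anderson, *The Variational Bicomplex*, Utah State University, 1989.
- [BB] G. Barnich, F. Brandt, Covariant theory of asymptotic symmetries, conservation laws and central charges, *Nucl. Phys. B* 633 (2002).
- [Be] D. E. Betounes, Extension of the classical Cartan form, *Phys. Rev. D* 29 (1984).
- [CM] A. Connes, H. Moscovici, Cyclic cohomology, the Novikov conjecture and hyperbolic groups, *Topology* 29 (1990).
- [Du] J. L. Dupont, Simplicial de Rham cohomology and characteristic classes of flat bundles, *Topology* 15 (1976).
- [HK] M. Horák, I. Kolář, On the higher order Poincaré–Cartan forms, *Czechoslovak Math. J.* 33 (1983).
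- [IK] J. H. Irving, J. G. Kirkwood, The statistical mechanical theory of transport processes IV, *J. Chem. Phys.* 18 (1950).
- [KMS] I. Kolář, P. W. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.
- [Ko] I. Kolář, Natural operators related with the variational calculus, in *Differential Geometry and its Applications* (Opava, 1992).
- [Kr] D. Krupka, A map associated to the Lepagian forms on the calculus of variations in fibred manifolds, *Czechoslovak Math. J.* 27 (1977), 114–118.
- [KS] S. Kouranbaeva, S. Shkoller, A variational approach to second-order multisymplectic field theory, *J. Geom. Phys.* 35 (2000).
- [KSm] O. Krupková, D. Smetanová, Lepage equivalents of second-order Euler–Lagrange forms and the inverse problem of the calculus of variations, *J. Nonlinear Math. Phys.* 16 (2009).
- [KSo] A. Kapustin, N. Sopenko, Local Noether theorem for quantum lattice systems and topological invariants of gapped states, *J. Math. Phys.* 63 (2022).
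- [PRZ] M. Palese, O. Rossi, F. Zanello, Geometric integration by parts and Lepage equivalents, arXiv:2010.16135.
- [Sa] D. Saunders, Lepage equivalents and the variational bicomplex, *SIGMA* 20 (2024), 013; arXiv:2309.01594.
- [SC] D. J. Saunders, M. Crampin, The fundamental form of a homogeneous Lagrangian in two independent variables, arXiv:0709.3092.
- [UV] Z. Urban, J. Volná, The fundamental Lepage form in two independent variables: a generalization using order-reducibility, arXiv:2204.01663.
- [VGV] N. Voicu, S. Garoiu, B. Vasian, On the closure property of Lepage equivalents of Lagrangians, arXiv:2102.12955.
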